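\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{classical}{Blaschke's Rolling Theorem in $\mathbb R^2$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\inj}{inj}
\numberwithin{equation}{section}

\title[A short proof of the Blaschke rolling theorem]{A short proof of the Blaschke rolling theorem in Riemannian manifolds}
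\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drach's rolling theorem for $\lambda$-convex domains under a lower sectional curvature bound, including its rigidity part and its horoball version. The proof uses one second variation and Toponogov's inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Among the results of Blaschke's book \cite{Bla} is the following passage from a local curvature bound to a global inclusion.

\begin{classical}
Let $D$ be a compact convex planar domain whose boundary is smooth and has curvature at least $\lambda>0$. If a disk of radius $1/\lambda$ shares a boundary point and the inner normal at that point with $D$, then the disk contains $D$.
\end{classical}

Euclidean extensions to higher dimensions, to non-compact hypersurfaces and to non-smooth sets are due to Rauch \cite{Rau}, Delgado \cite{Del}, and Brooks and Strantzen \cite{BS}. Surfaces of constant curvature were treated by Karcher \cite{Kar} and Milka \cite{Mil}. In higher-dimensional space forms the result follows from the work of Borisenko and Miquel \cite{BM} and of Borisenko and Drach \cite{BD}, and it is a basic tool for reverse isoperimetric problems \cite{DST,DT}. Howard \cite{How} studied the opposite problem, in which a ball rolls inside a Riemannian manifold with boundary.

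Drach \cite{Dr} proved the theorem in Riemannian manifolds with sectional curvature bounded below, and described the set along which the domain touches the ball. His proof, the only one we know of, rests on the radial angle comparison theorem \cite{BGR,BM,BD}. One chooses an origin just inside the domain and integrates a Liouville-type formula along the gradient lines, on the boundary, of the distance from that origin. Toponogov's theorem then gives the inclusion. For rigidity, the equality cases of the theorems of Rauch and Toponogov supply totally geodesic surfaces, which are glued into sectors.

A separate line of work concerns the distance to the boundary. Alexander and Bishop \cite{AB} introduced a notion of boundary curvature based on the angles of chords, and proved a sharp concavity inequality for this distance in Alexandrov spaces. Ge and Li \cite{GL} and Grove and Petersen \cite{GP} used the inequality to bound the radius of such a space and to determine when the bound is attained.

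In this paper we derive all of Drach's rolling theorem from one statement: \emph{a geodesic in the domain stays at least as far from the boundary as a chord of the same length does in the model ball}. At the initial point of the geodesic this is an angle estimate, and it gives the inclusion. At the interior points it gives the convexity of the contact set. No curves on the boundary have to be followed, no surfaces have to be constructed, and $C^2$ regularity of the boundary suffices in place of $C^3$.

The statement just quoted is an integrated form of the Alexander--Bishop inequality, and we claim no novelty for that inequality. We prove what we need of it directly, with a variation field of Heintze--Karcher type \cite{HK} and a barrier argument in the manner of Calabi \cite{Cal}. In $\mathbb R^m$ the statement is the familiar spindle convexity \cite{BLNP}. The angle estimate is the limiting case of radial angle comparison in which the origin lies on the boundary, and applying Toponogov's theorem along the inner normal is an idea of \cite{Dr}. Our contribution is the shorter route through these ideas, especially for rigidity.

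\section{Preliminaries and statement of the main results}

\subsection{Preliminaries}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $m\ge2$ with $\sec(M)\ge c$. As in \cite{Dr}, the metric is at least $C^2$. Geodesics have unit speed, $|pq|$ is the distance in $M$, and $B(p,r)$ is the closed ball. A \emph{domain} is a closed connected set $D\subset M$ that is an $m$-dimensional submanifold with non-empty $C^2$ boundary $\Sigma$. It need not be compact. Let $\nu$ be the inner unit normal of $\Sigma$, and let $\mathrm{II}$ be the second fundamental form with respect to $\nu$.

\begin{definition}
For $\lambda>0$, the domain $D$ is \emph{$\lambda$-convex} if $\mathrm{II}(v,v)\ge\lambda|v|^2$ for every $v$ tangent to $\Sigma$. The \emph{depth} of $x\in D$ is $\rho(x):=\dist(x,\Sigma)$.
\end{definition}

Note that $B(x,\rho(x))\subseteq D$ for all $x\in D$.

Let $M(c)$ be the simply connected $m$-dimensional space form of curvature $c$. Let $\sn_c$ be the solution of $u''+cu=0$ with $u(0)=0$, $u'(0)=1$, and put $\md_c(r):=\int_0^r\sn_c$. We compare $D$ with a \emph{model domain} $D_\lambda\subset M(c)$ whose boundary $S_\lambda$ has all principal curvatures equal to $\lambda$. There are two cases.
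\begin{itemize}
\item If $\lambda^2+c>0$ (the \emph{sphere constraints} of \cite{Dr}), then $D_\lambda$ is a ball. Its center is denoted by $o_\lambda$, and its radius $R=R_\lambda$ is the least positive solution of $\sn_c'(R)=\lambda\sn_c(R)$. For $c>0$ we have $2R<\pi/\sqrt c$.
\item If $\lambda^2+c=0$, then $D_\lambda$ is a horoball, and we put $R:=\infty$.
\end{itemize}
The depth in $D_\lambda$ is denoted by $\rho_\lambda$. A \emph{model chord} is a geodesic segment in $D_\lambda$ with both ends on $S_\lambda$. Model chords exist for every finite length $\ell\in(0,2R]$, and those of equal length are congruent. We write $\alpha_\lambda(\ell)$ for the angle between such a chord and the inner normal at its initial point. In a ball, $\alpha_\lambda(2R)=0$.

A \emph{hinge} is a pair of geodesics $\sigma_1\colon[0,a]\to M$ and $\sigma_2\colon[0,b]\to M$ with a common initial point. Let $\alpha$ be its angle. We use Toponogov's theorem in two standard forms; see \cite[Theorem~2.2]{CE} and \cite[\S\S4.3, 10.3]{BBI}. The restrictions involving $\sqrt c$ apply only if $c>0$.
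\begin{itemize}
\item[(T1)] Suppose that $\sigma_1$ is minimizing and $b\le\pi/\sqrt c$. Then $|\sigma_1(a)\sigma_2(b)|$ is at most the distance between the ends of any hinge in $M(c)$ with sides $a,b$ and angle at least $\alpha$.
\item[(T2)] Suppose that both sides are minimizing and $a+b+|\sigma_1(a)\sigma_2(b)|<2\pi/\sqrt c$. In the triangle in $M(c)$ with sides $u$, $v$, $|\sigma_1(u)\sigma_2(v)|$, let $\theta(u,v)$ be the angle between the first two. Then $\theta\le\alpha$, and $\theta$ is non-increasing in $u$ and in $v$.
\end{itemize}
In (T2), if $\theta(a,b)\ge\alpha$, then $\theta\equiv\alpha$. All distances between points on the two sides are then the same as for the hinge in $M(c)$ with sides $a,b$ and angle $\alpha$. We call such a hinge \emph{exact}.

Finally, the \emph{cone} $\mathcal C(p,A)$ is the union of the minimizing geodesics from $p$ to the points of $A$. A subset of a round sphere is \emph{convex} if it contains no antipodal pair and contains the shorter great circle arc between any two of its points.

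\subsection{Statements of the main results}

The following are the two main theorems of \cite{Dr}, with $C^2$ boundaries allowed.

\begin{MainTheorem}[Rolling in a ball]\label{Thm:A}
Let $\sec(M)\ge c$, $\lambda>0$, $\lambda^2+c>0$ and $\inj(M)>2R$. Let $D\subset M$ be a $\lambda$-convex domain, let $s\in\Sigma$, and put $\bar s:=\exp_s(R\,\nu(s))$.

\textbf{I.} The ball $B(\bar s,R)$ contains $D$.

\textbf{II.} The contact set $\Sigma_s:=\Sigma\cap\partial B(\bar s,R)$ is closed and connected, and exactly one of the following holds.
\begin{enumerate}
\item[(i)] There are $s_1,\dots,s_{m+1}\in\Sigma_s$ such that no closed half-space of $T_{\bar s}M$ bounded by a hyperplane through the origin contains all the vectors $\exp_{\bar s}^{-1}(s_i)$. In this case $D$ is isometric to $D_\lambda$.
\item[(ii)] There are no such points. In this case $\mathcal C(\bar s,\Sigma_s)$ is isometric to $\mathcal C(o_\lambda,A)$ for a closed convex set $A\subset S_\lambda$.
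\end{enumerate}
Each of the two cases occurs.
\end{MainTheorem}

\begin{remark}
The statement in \cite{Dr} prints $\Sigma\cap B(\bar s,R)$ for the contact set, but its proof concerns the intersection with the sphere, as above. The set $A$ may have empty interior in $S_\lambda$.
\end{remark}

For a ray $\gamma$ in a Hadamard manifold, let $b_\gamma(q):=\lim_{t\to\infty}(t-|q\gamma(t)|)$ be its Busemann function, and let $H(\gamma):=\{b_\gamma\ge0\}$ be its horoball.

\begin{MainTheorem}[Rolling in a horoball]\label{Thm:B}
Let $M$ be a Hadamard manifold with $\sec(M)\ge-\lambda^2$, $\lambda>0$, and let $D\subset M$ be a $\lambda$-convex domain. Then $D\subseteq H(\gamma_s)$ for every $s\in\Sigma$, where $\gamma_s(t):=\exp_s(t\,\nu(s))$.
\end{MainTheorem}

Section~\ref{Sec:Depth} contains the comparison of depths. Theorems~\ref{Thm:A} and~\ref{Thm:B} are deduced from it in Sections~\ref{Sec:A} and~\ref{Sec:B}, and Section~\ref{Sec:Open} lists two questions.

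\section{The depth comparison theorem for $\lambda$-convex domains}\label{Sec:Depth}

In this section $D$ is $\lambda$-convex and $\lambda^2+c\ge0$. Nothing is assumed about $\inj(M)$. We begin with a standard consequence of $\mathrm{II}>0$.

\begin{lemma}\label{Lem:Convex}
A geodesic contained in $D$ can meet $\Sigma$ only at its ends. Any two points of $D$ are joined by a geodesic of $M$ contained in $D$.
\end{lemma}

\begin{proof}
Near $p\in\Sigma$ write $D=\{h\le0\}$, where $h$ is $C^2$ and $dh\ne0$. On $T_p\Sigma$ we have $\Hess h=|\grad h|\,\mathrm{II}>0$. So for large $N$ the function $h+Nh^2$, which also defines $D$ near $p$, has positive definite Hessian near $p$. It therefore has no interior local maximum along a geodesic there. This proves the first claim. It also shows that the minimizing geodesic between two points of $D$ close to $p$ lies in $D$. Hence a shortest curve in $D$ between two given points, which exists by the Arzel\`a--Ascoli theorem, is locally minimizing in $M$.
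\end{proof}

We measure depth on a scale that makes the model equation linear. Put
\[
\varphi(t):=\frac{\md_c(R)-\md_c(R-t)}{\sn_c(R)}\quad\text{if }R<\infty,
\qquad
\varphi(t):=\frac{1-e^{-\lambda t}}{\lambda}\quad\text{if }R=\infty,
\]
for $0\le t\le R$, and let $\varphi(t):=\varphi(R)$ for $t>R$. In both cases
\begin{equation}\label{Eq:Phi}
\varphi(0)=0,\qquad\varphi'(0)=1,\qquad\text{and}\qquad
\varphi'>0,\quad\varphi''+c\varphi=-\lambda\quad\text{on }[0,R).
\end{equation}
Along a model chord $\sigma_\lambda$, the function $y:=\varphi\circ\rho_\lambda\circ\sigma_\lambda$ is smooth and satisfies
\begin{equation}\label{Eq:Model}
y''+cy=-\lambda.
\end{equation}
Indeed, in a ball $R-\rho_\lambda$ is the distance to the center, and by the law of cosines $u=\md_c(R-\rho_\lambda)$ satisfies $u''+cu=1$ along geodesics. In a horoball $\rho_\lambda$ is a Busemann function, and $u=e^{-\lambda\rho_\lambda}$ satisfies $u''=\lambda^2u$ along geodesics.

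\begin{theorem}[Depth comparison]\label{Thm:Depth}
Let $\sigma\colon[0,\ell]\to D$ be a geodesic with $0<\ell\le2R$, and let $\sigma_\lambda$ be a model chord of length $\ell$. Then
\[
\rho(\sigma(t))\ge\rho_\lambda(\sigma_\lambda(t))\quad\text{for all }t\in[0,\ell].
\]
\end{theorem}

\begin{proof}
Put $f:=\varphi\circ\rho\circ\sigma$. Since $\rho_\lambda\le R$ and $\varphi$ is strictly increasing up to $R$, it suffices to prove $f\ge y$. Suppose that this fails.

Since $c\ell^2<\pi^2$, there is $\omega\in(0,\pi/\ell)$ with $\omega^2>c$. The function $k(t):=\cos(\omega(t-\ell/2))$ satisfies $k>0$ and $k''+ck<0$ on $[0,\ell]$. Let $\delta>0$ be the maximum of $(y-f)/k$, attained at $t_0$. Then
\begin{equation}\label{Eq:Touch}
f\ge y-\delta k,\quad\text{with equality at }t_0.
\end{equation}
At the ends of the interval $y=0\le f$, so $0<t_0<\ell$. The number $d:=\rho(\sigma(t_0))$ is positive by Lemma~\ref{Lem:Convex}, and $d<R$ because $f(t_0)<y(t_0)$.

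Let $\eta\colon[0,d]\to D$ be a shortest geodesic from $\Sigma$ to $\sigma(t_0)$, so that $\dot\eta(0)=\nu$. Write
\[
\dot\sigma(t_0)=a\,\dot\eta(d)+b\,E(d),\qquad a^2+b^2=1,
\]
where $E$ is a parallel unit field along $\eta$ orthogonal to $\dot\eta$. By \eqref{Eq:Phi}, the function $j:=\varphi'$ satisfies $j''+cj=0$, $j(0)=1$, $j'(0)=-\lambda$ and $j(d)>0$. The field
\[
V(\tau):=a\,\frac{\tau}{d}\,\dot\eta(\tau)+b\,\frac{j(\tau)}{j(d)}\,E(\tau)
\]
is tangent to $\Sigma$ at $\tau=0$ and equals $\dot\sigma(t_0)$ at $\tau=d$. Hence it is the variation field of a family of curves $\eta_t$ from $\Sigma$ to $\sigma(t)$, defined for $t$ near $t_0$, with $\eta_{t_0}=\eta$. Their lengths satisfy $L(t)\ge\rho(\sigma(t))$ and $L(t_0)=d$. The variation formulas give $L'(t_0)=a$ and
\begin{align*}
L''(t_0)&=\frac{b^2}{j(d)^2}\left(\int_0^d\big(j'^2-\sec(\dot\eta,E)\,j^2\big)\,d\tau-\mathrm{II}(E(0),E(0))\right)\\
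&\le\frac{b^2}{j(d)^2}\left(\int_0^d(jj')'\,d\tau-\lambda\right)=b^2\,\frac{j'(d)}{j(d)}.
\end{align*}
There is no boundary term at $\tau=d$ because $\sigma$ is a geodesic. For $g:=\varphi\circ L$ we obtain
\[
g''(t_0)=j'(d)\,a^2+j(d)\,L''(t_0)\le j'(d)=\varphi''(d)=-\lambda-c\,g(t_0).
\]
On the other hand, $g\ge f\ge y-\delta k$ near $t_0$, with equality at $t_0$ by \eqref{Eq:Touch}. So \eqref{Eq:Model} gives $g''+cg\ge-\lambda-\delta(k''+ck)>-\lambda$ at $t_0$, a contradiction.
\end{proof}

\begin{corollary}\label{Cor:Angle}
Let $\sigma\colon[0,\ell]\to D$, $\ell>0$, be a geodesic that starts on $\Sigma$ at an angle $\alpha$ with $\nu$. Then $\ell\le2R$ and $\alpha\le\alpha_\lambda(\ell)$.
\end{corollary}

\begin{proof}
We have $\rho(\sigma(t))=t\cos\alpha+o(t)$, and likewise in the model. If $\ell\le2R$, Theorem~\ref{Thm:Depth} therefore gives $\alpha\le\alpha_\lambda(\ell)$. In particular, a geodesic of length $2R$ in $D$ that starts on $\Sigma$ must start in the direction $\nu$.

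If $\ell>2R$, then $\sigma$ starts in the direction $\nu$, and $\sigma((0,2R])$ lies in the interior of $D$ by Lemma~\ref{Lem:Convex}. After a small change of the initial direction, the geodesic still stays in $D$ up to time $2R$. This contradicts the previous paragraph.
\end{proof}

\section{Proof of Theorem~\ref{Thm:A}}\label{Sec:A}

\noindent\textbf{I. Rolling.} Let $q\in D\setminus\{s\}$. Join $s$ to $q$ by a geodesic $\sigma$ in $D$, of length $\ell$. By Corollary~\ref{Cor:Angle}, $\ell\le2R$, and the angle between $\sigma$ and the minimizing segment $s\bar s$ is at most $\alpha_\lambda(\ell)$. Take a model chord $s_\lambda q_\lambda$ of length $\ell$. It makes the angle $\alpha_\lambda(\ell)$ with the radius $s_\lambda o_\lambda$, so (T1) gives
\[
|\bar sq|\le|o_\lambda q_\lambda|=R.
\]

\medskip
\noindent\textbf{II. Equality case.} Put $B:=B(\bar s,R)$. Choose a linear isometry $I\colon T_{o_\lambda}M(c)\to T_{\bar s}M$ and define
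\[
\Psi:=\exp_{\bar s}\circ I\circ\exp_{o_\lambda}^{-1}\colon D_\lambda\to B.
\]
This is a homeomorphism that sends radii to radii and preserves the angles between them. By (T1) it is $1$-Lipschitz. The set $A:=\Psi^{-1}(\Sigma_s)\subseteq S_\lambda$ is closed, and it is non-empty because $s\in\Sigma_s$.

By Part~I, the distance from $\bar s$ attains its maximum over $D$ at each $p\in D\cap\partial B$. It has a unit gradient there, so $p\in\Sigma$ and this gradient is $-\nu(p)$. Thus $\Sigma_s=D\cap\partial B$, and for every $p\in\Sigma_s$ the segment $p\bar s$ starts in the direction $\nu(p)$.

Take distinct points $p_\lambda,q_\lambda\in A$, with images $p,q\in\Sigma_s$. Join $p$ to $q$ by a geodesic $\sigma$ in $D$. Its length satisfies $\ell\le2R<\inj(M)$, so $\sigma$ is the unique minimizing geodesic from $p$ to $q$.

\smallskip
\emph{Step 1: $\Psi$ preserves distances on $\mathcal C(o_\lambda,A)$.} The triangle $\bar spq$ has sides $R,R,\ell$, so (T2) applies to its hinges. The comparison angle at $p$ is $\alpha_\lambda(\ell)$, and by Corollary~\ref{Cor:Angle} this is at least the true angle. Hence the hinge at $p$ is exact. In particular, the distance from $q$ to a point of the side $\bar sp$ is the same as in the comparison triangle. Differentiate this identity along that side at $\bar s$, which is possible since $0<|q\bar s|<\inj(M)$. By the first variation formula, the angle at $\bar s$ equals its comparison angle. So the hinge at $\bar s$ is exact as well. This says that $\Psi$ preserves distances on the union of the radii $o_\lambda p_\lambda$ and $o_\lambda q_\lambda$. The pair $p_\lambda,q_\lambda$ was arbitrary, and the claim follows.

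\smallskip
\emph{Step 2: $D=B$, or $A$ is convex.} By Step~1, the model chord $\sigma_\lambda$ from $p_\lambda$ to $q_\lambda$ has length $\ell=|pq|$. The path $\Psi\circ\sigma_\lambda$ is $1$-Lipschitz and joins $p$ to $q$, so it equals $\sigma$.

If $p_\lambda$ and $q_\lambda$ are antipodal, then $\sigma(R)=\bar s$, and Theorem~\ref{Thm:Depth} gives $\rho(\bar s)\ge R$. Hence $B\subseteq D$, and so $D=B$.

Otherwise, each point $z$ of the shorter arc $p_\lambda q_\lambda$ of $S_\lambda$ is the radial projection of some $\sigma_\lambda(t)$. By Theorem~\ref{Thm:Depth},
\[
|\sigma(t)\,\Psi(z)|\le|\sigma_\lambda(t)\,z|=\rho_\lambda(\sigma_\lambda(t))\le\rho(\sigma(t)).
\]
Therefore $\Psi(z)\in D\cap\partial B=\Sigma_s$, that is, $z\in A$.

\smallskip
\emph{Conclusion.} If $D=B$, then $A=S_\lambda$, and by Step~1 the map $\Psi$ is an isometry of $D_\lambda$ onto $D$. The vertices of a regular simplex inscribed in $\exp_{\bar s}^{-1}(\Sigma_s)$ give the points required in (i).

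If $D\ne B$, then $A$ is convex. The rays through $\exp_{\bar s}^{-1}(\Sigma_s)$ then form a closed convex cone different from $T_{\bar s}M$. Such a cone lies in a closed half-space, so the points in (i) do not exist. By Step~1, $\Psi$ is an isometry of $\mathcal C(o_\lambda,A)$ onto $\mathcal C(\bar s,\Sigma_s)$, which is (ii).

In both cases $\Sigma_s=\Psi(A)$ is connected. In $M=M(c)$, the ball $D_\lambda$ realizes (i), and any smaller ball realizes (ii) with $\Sigma_s=\{s\}$.\qed

\begin{remark}
In $\mathbb R^m$ every non-empty closed convex set $A\subset S_\lambda$ occurs in (ii). Put $o_\lambda=0$. The polar cone of $A$ has non-empty interior. Let $w$ be a smooth function on the unit sphere that is positive in this interior and zero elsewhere, and put $\psi(x):=\int\max\{\langle x,v\rangle,0\}\,w(v)\,dv$. Then $\psi$ is convex, $1$-homogeneous and smooth away from $0$, and its zero set on $S_\lambda$ is $A$. For small $\varepsilon>0$, the function $R|x|-\varepsilon\psi(x)$ is the support function of a smooth body with principal radii of curvature in $(0,R]$. This body is $\lambda$-convex and touches $S_\lambda$ exactly along $A$.
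\end{remark}

\section{Proof of Theorem~\ref{Thm:B}}\label{Sec:B}

Here $c=-\lambda^2$ and $D_\lambda$ is a horoball. Join $s$ to $q\in D\setminus\{s\}$ by a geodesic in $D$, and take a model chord $s_\lambda q_\lambda$ of the same length. Let $\gamma_\lambda$ be the inner normal ray at $s_\lambda$, so that $D_\lambda=H(\gamma_\lambda)$. Corollary~\ref{Cor:Angle} and (T1) give
\[
|q\,\gamma_s(t)|\le|q_\lambda\,\gamma_\lambda(t)|\quad\text{for all }t>0.
\]
Subtracting both sides from $t$ and letting $t\to\infty$, we get $b_{\gamma_s}(q)\ge b_{\gamma_\lambda}(q_\lambda)=0$.\qed

\section{Open questions}\label{Sec:Open}

\noindent\textbf{Question 1} (Injectivity radius). The proof of Part~I of Theorem~\ref{Thm:A} uses the bound on $\inj(M)$ only to know that the normal segment $s\bar s$ is minimizing. Thus $\inj(M)\ge R$ is enough for the inclusion. \emph{Does the inclusion hold with no such assumption?}

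\medskip
\noindent\textbf{Question 2} (Singular spaces). The inequality behind Theorem~\ref{Thm:Depth} holds in Alexandrov spaces \cite{AB}. Our proof of Part~II, however, needs unique geodesics and the differentiability of distance functions at $\bar s$. \emph{What is the structure of the contact set in an Alexandrov space of curvature at least $c$?}

\end{document}
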